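\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\textsc{Zeros of the Melnikov function for the quadratic isochronous center $S_4$ under piecewise smooth and smooth polynomial perturbations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\narrower\small\noindent{\bf Abstract\ \ }
We perturb the quadratic isochronous center $S_4$ by piecewise polynomial vector fields of degree $n$ with switching line $x=0$, and study the largest number $H_4(n)$ of zeros of the first order Melnikov function. We prove that $2n+2\le H_4(n)\le 3n+5$ for $n\ge2$. The earlier upper bound grew like $20n$. The lower bound, which is the value suggested by the dimension of the space of Melnikov functions, is exact for $n=2$ but not for $n=3$. For smooth polynomial perturbations of degree $n$ we show that the largest number of zeros is exactly $n$, in place of the known estimate $[(5n-5)/2]$.\par}

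\section{Introduction and statement of the main results}

The weak form of Hilbert's 16th problem asks how many zeros the first order Melnikov function of a perturbed center can have. Each simple zero gives rise to a limit cycle. The question makes sense for piecewise smooth perturbations as well, and the corresponding Melnikov function is given in \cite{LCZ}.

Loud \cite{Lo} divided the quadratic isochronous centers into four classes, now denoted by $S_1,\dots,S_4$ \cite{MRT}. The last one is
\[
S_4:\quad \dot x=-y+2x^2-\tfrac12y^2,\quad \dot y=x(1+y),\qquad
H=\frac{4x^2-2(1+y)^2+1}{(1+y)^4},
\]
where $H$ is a first integral. The periodic orbits around the origin lie on the levels $H=h$, $-1<h<0$. Among the four classes, only $S_4$ leads to elliptic integrals.

For smooth quadratic perturbations of $S_4$, the Melnikov function has at most two zeros by Chicone and Jacobs \cite{CJ}. For degree $n$, Li, Li, Llibre and Zhang \cite{LLLZ} found the exact bounds for $S_1,S_2,S_3$, and the estimate $14n+11$ for $S_4$. This estimate was lowered to $12n-1$ for large $n$ by Shao and Zhao (see the account in \cite{CYZ}), and then to $[(5n-5)/2]$ for $n\ge2$ by Cen, Yang and Zhang \cite{CYZ}.

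For piecewise smooth perturbations with switching line $x=0$, Cen, Li and Zhao \cite{CLZ} obtained the exact bound $5$ for $S_4$ when the perturbation is quadratic and has no constant terms. Arbitrary degrees were treated in \cite{CYZ}. For large $n$, the exact bounds found there are $2n$ for $S_1$ and $2n+2$ for $S_2$ and $S_3$. For $S_4$ the upper bounds are
\begin{equation}\label{old}
12n+4\quad(n=3,4,5),\qquad 20n-10-2(1+(-1)^n)\quad(n\ge6).
\end{equation}
Picard--Fuchs equations are applied to related discontinuous systems in \cite{YZS}, and general combinations of complete elliptic integrals are studied in \cite{Y}. We know of no later improvement of \eqref{old} or of $[(5n-5)/2]$.

We consider the system
\begin{equation}\label{sys}
\dot x=-y+2x^2-\tfrac12y^2+\tfrac\varepsilon8P^\pm(x,y),\qquad
\dot y=x(1+y)+\tfrac\varepsilon8Q^\pm(x,y),\qquad \pm x>0,
\end{equation}
where $P^\pm$ and $Q^\pm$ are real polynomials of degree at most $n$. Let $M(h)$ be its first order Melnikov function. Zeros are counted with multiplicity, and only functions $M\not\equiv0$ are considered.

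\begin{theorem}\label{thA}
Let $H_4(n)$ be the largest number of zeros of $M(h)$ in $(-1,0)$ for system \eqref{sys}. Then
\begin{itemize}
\item[(a)] $2n+2\le H_4(n)\le 3n+5$ for every $n\ge2$;
\item[(b)] $H_4(2)=6$;
\item[(c)] $H_4(3)\ge9$.
\end{itemize}
All the lower bounds are realized with simple zeros.
\end{theorem}

\begin{theorem}\label{thB}
For smooth perturbations of degree $n\ge0$, that is, for $P^+=P^-$ and $Q^+=Q^-$, the largest number of zeros of $M(h)$ in $(-1,0)$ is exactly $n$. It is realized with simple zeros.
\end{theorem}

\begin{remark}
(i) Together with \cite{LLLZ}, Theorem \ref{thB} gives the exact bound for all four quadratic isochronous centers under smooth perturbations of any degree.

(ii) The Melnikov functions of \eqref{sys} form a space of dimension $2n+3$. In view of this and of the results for $S_2$ and $S_3$, the natural guess is $H_4(n)=2n+2$. It is true for $n=1$ by \cite{CYZ} and for $n=2$ by (b), but (c) disproves it. We do not determine $H_4(n)$ for $n\ge3$, and we leave open whether $H_4(n)-2n$ is bounded.

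(iii) The arXiv version of \cite{CYZ}, which is the one we quote, states $H_4(2)=7$. The argument there produces seven zeros for a derivative of $M(h)/h$, and this yields only $H_4(2)\le7$. Part (b) corrects the value. Its proof uses the Wronskian computations of \cite{CLZ,CYZ}. None of our other results depends on them.
\end{remark}

We compute $M(h)$ in linearizing coordinates, as in \cite{MRT,CLZ}, and remove the logarithms by two derivatives, as in \cite{CYZ}. We then continue $M''$ analytically in the variable $z=(-h)^{-1/2}$ and apply a form of Petrov's method \cite{Pe,GI}. The new point is the choice of this variable and of a multiplier. The cut splits into three intervals. On two of them the elliptic integrals drop out of the imaginary part, and the two resulting counts depend on disjoint sets of roots of one polynomial. On the third, only the elliptic integrals remain, and Descartes' rule applies. Theorem \ref{thB} follows from Descartes' rule alone. A related Chebyshev family of integrals, with one fixed exponent, appears in \cite{GLT}; here integer and half-integer exponents occur together.

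Section \ref{pre} collects the tools. Theorem \ref{thA} is proved in Section \ref{pw} and Theorem \ref{thB} in Section \ref{sm}. The Appendix contains the proof of one lemma, the formulas we need for Legendre functions, and some expansions.

\section{Preliminary results}\label{pre}

Let $L_h^+$ and $L_h^-$ be the parts of the periodic orbit $H=h$ in $x\ge0$ and $x\le0$, oriented counterclockwise. The integrating factor is $8(1+y)^{-5}$, so by \cite{LCZ} (see also \cite[Section 2]{CYZ})
\begin{equation}\label{M0}
M(h)=\int_{L_h^+}\frac{P^+\dd y-Q^+\dd x}{(1+y)^5}+\int_{L_h^-}\frac{P^-\dd y-Q^-\dd x}{(1+y)^5}.
\end{equation}
Throughout the paper we write
\[
r=\sqrt{1+h},\qquad s=\sqrt{-h},\qquad z=1/s .
\]

The first lemma gives lower bounds, and the next two give upper bounds.

\begin{lemma}[\cite{CGP}]\label{CGP}
If $N$ analytic functions on an interval are linearly independent and one of them has no zeros, then some linear combination of them has at least $N-1$ simple zeros.
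\end{lemma}

\begin{lemma}[Descartes' rule, {\cite[Part V, Chapter 1]{PS}}]\label{Des}
If a nonzero real power series converges on $(0,1)$, the number of its zeros there is at most the number of sign changes of its coefficients. A nontrivial real combination of $N$ distinct real powers of $\sigma$ has at most $N-1$ zeros in $\sigma>0$.
\end{lemma}

\begin{lemma}\label{cut}
Let $J\subset\R$ be a closed half-line, and let $G\not\equiv0$ be holomorphic in $\C\setminus J$ and real on $\R\setminus J$. Assume that
\begin{itemize}
\item[(i)] $G$ extends continuously from the upper half-plane to $J$ minus a finite set;
\item[(ii)] $G(z)=O(|z-z_0|^{-1/2})$ near each point $z_0$ of this finite set;
\item[(iii)] $G(z)=O(|z|^\gamma)$ as $z\to\infty$, where $\gamma>-1$.
\end{itemize}
If $\im G(x+i0)$ changes sign $k$ times on $J$, then $G$ has at most $k+\gamma+1$ zeros in $\R\setminus J$.
\end{lemma}

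This is a version of Petrov's argument, and a proof is given in Appendix A.1. Two more standard facts are needed for $n=2,3$.

\begin{lemma}\label{unf}
Let $\varphi_0,\dots,\varphi_k$ be continuous on $(-1,0)$ and nonzero near $h=0$, with $\varphi_{j-1}=o(\varphi_j)$ as $h\to0^-$. If $\varphi_0(h_0)\ne0$, there are arbitrarily small $\epsilon_1,\dots,\epsilon_k$ and points $h_0<h_1<\dots<h_k<0$ at which $\varphi_0+\sum_j\epsilon_j\varphi_j$ has alternating signs, beginning with the sign of $\varphi_0(h_0)$.
\end{lemma}
\begin{proof}
Choose the $\epsilon_j$ one at a time. Take $\epsilon_j$ small enough to keep the signs at $h_0,\dots,h_{j-1}$, and such that $\epsilon_j\varphi_j$ has the next required sign near $0$. This term dominates the earlier ones near $0$, which provides $h_j$.
\end{proof}

\begin{lemma}[P\'olya, see {\cite[Chapter 3]{Co}}]\label{Pol}
Let $\mathcal L$ be a monic linear differential operator of order $N$ with analytic coefficients on an interval, such that every nonzero solution of $\mathcal Lf=0$ has at most $N-1$ zeros. If $f$ is analytic and $\mathcal Lf$ has no zeros, then $f$ has at most $N$ zeros. If it has $N$ zeros, then to the right of them $f$ has the sign of $\mathcal Lf$.
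\end{lemma}

\section{Zeros of $M(h)$ in the piecewise smooth case}\label{pw}

\subsection{Expression of $M(h)$}

For integers $i\ge0$ and $\mu\in\frac12\mathbb Z$, put
\[
F_{i,\mu}(h)=\int_{-r}^r(r^2-t^2)^{i/2}(1+t)^{-\mu}\,\dd t .
\]

\begin{proposition}\label{space}
For $n\ge2$, the set $V_n$ of Melnikov functions of \eqref{sys} is the linear span of
\begin{equation}\label{gen}
F_{0,\mu}\ \ \Big(-\frac32\le\mu\le\frac{n-2}2\Big),\qquad
F_{1,\mu}\ \ \Big(-\frac12\le\mu\le\frac{n-1}2\Big),\qquad F_{2,1}.
\end{equation}
For $n\ge0$, the Melnikov functions of smooth perturbations form the span of the functions $F_{1,\mu}$ in \eqref{gen}.
\end{proposition}

\begin{proof}
Let $u=1+y$. Reflecting $L_h^-$ in the $y$-axis turns \eqref{M0} into
\[
M=\int_{L_h^+}u^{-5}(P\,\dd u-Q\,\dd x),\qquad
\begin{aligned}P&=P^+(x,y)-P^-(-x,y),\\ Q&=Q^+(x,y)+Q^-(-x,y).\end{aligned}
\]
Here $P$ and $Q$ are arbitrary polynomials of degree at most $n$ in $(x,u)$. In the smooth case, $P$ is an arbitrary such polynomial that is odd in $x$, and $Q$ is one that is even in $x$.

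Put $I_{i,k}=\int_{L_h^+}x^iu^k\dd u$. Since $x=0$ at both ends of $L_h^+$,
\[
-\int_{L_h^+}x^iu^{j-5}\dd x=\frac{j-5}{i+1}\,I_{i+1,j-6}.
\]
Hence $V_n$ is spanned by the $I_{i,k}$ with $i\ge0$, $k\ge-6$, $i+k\le n-5$ and $(i,k)\ne(0,-6)$. In the smooth case we obtain exactly those with $i$ odd.

In the coordinates $X=2x/u^2$, $t=u^{-2}-1$ we have $H=X^2+t^2-1$. Therefore
\[
I_{i,k}=2^{-i-1}F_{i,\mu},\qquad \mu=i+\frac{k+3}2 .
\]
The admissible pairs $(i,\mu)$ are the points of the triangle
\[
\mathcal T:\quad i\ge0,\quad i-\frac32\le\mu\le\frac{i+n-2}2,
\]
other than $(0,-\frac32)$. Integrating the derivative of $(r^2-t^2)^{(i+2)/2}(1+t)^{-\mu}$ over $[-r,r]$ gives
\begin{equation}\label{rec}
\mu F_{i+2,\mu+1}=(i+2)(F_{i,\mu}-F_{i,\mu-1}).
\end{equation}
For $n\ge2$, the case $(i,\mu)=(0,-\frac12)$ of \eqref{rec} shows that $F_{0,-3/2}\in V_n$ as well. If $(i+2,\mu+1)\in\mathcal T$ with $i\ge0$, then $(i,\mu)$ and $(i,\mu-1)$ lie in $\mathcal T$. So \eqref{rec} lowers the first index by two unless $\mu=0$, and in $\mathcal T$ this exception occurs only for $F_{2,1}$. Both statements follow.
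\end{proof}

From now on a prime on $M$ or $F_{i,\mu}$ means $\dd/\dd h$. Direct differentiation gives
\begin{equation}\label{der}
F_{0,\mu}'=\frac{(1+r)^{-\mu}+(1-r)^{-\mu}}{2r},\qquad
F_{1,\mu}'=\frac12J_\mu,\qquad F_{2,1}'=\Lambda,
\end{equation}
where
\begin{equation}\label{J}
J_\mu=\int_0^\pi(1+r\cos\theta)^{-\mu}\dd\theta=\pi z^\mu\cP_{\mu-1}(z),\qquad \Lambda=\ln\frac{1+r}{1-r},
\end{equation}
and $\cP_\nu$ is the Legendre function (Appendix A.2). Every $M\in V_n$ is analytic in $r$ for $|r|<1$ and vanishes at $r=0$.

\subsection{Independence of the coefficients}

\begin{proposition}\label{dim}
The $n+1$ functions $F_{1,\mu}$ in \eqref{gen} are linearly independent. For $n\ge2$ we have $\dim V_n=2n+3$, and some $M\in V_n$ has at least $2n+2$ simple zeros.
\end{proposition}

\begin{proof}
With $(\mu)_j=\mu(\mu+1)\cdots(\mu+j-1)$, the binomial series gives
\begin{equation}\label{ser}
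F_{1,\mu}=\frac\pi2\sum_{k\ge0}\frac{(\mu)_{2k}}{4^k\,k!\,(k+1)!}\,r^{2k+2}.
\end{equation}
For $\mu\ne0$ in our range, $(\mu)_{2k}\sim\Gamma(2k)(2k)^\mu/\Gamma(\mu)$ as $k\to\infty$, and these growth rates are distinct. Also $F_{1,0}=\pi r^2/2$. So the $F_{1,\mu}$ are independent, and they are even in $r$.

The other functions in \eqref{gen} are odd in $r$:
\[
F_{0,\mu}=\frac{(1+r)^{1-\mu}-(1-r)^{1-\mu}}{1-\mu}\quad(\mu\ne1),\qquad
F_{0,1}=\Lambda,\qquad F_{2,1}=2r-(1-r^2)\Lambda .
\]
Two of these $n+3$ functions coincide, namely $F_{0,-1}=F_{0,0}=2r$. The remaining $n+1$ have linearly independent singular parts at $r=1$. So the odd functions span a space of dimension $n+2$. The last statement follows from Lemma \ref{CGP}.
\end{proof}

\subsection{The upper bound}

Let $n\ge2$ and $M\in V_n$. Put
\[
a=\Big[\frac n2\Big],\qquad d=\Big[\frac{n-1}2\Big],\qquad\text{so that}\quad a\ge1,\quad a\ge d,\quad a+d=n-1 .
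\]

\begin{lemma}\label{form}
We have $M''=\Phi_1+\Phi_2+\Phi_3+\Phi_4$, where
\[
\begin{aligned}
\Phi_1&=r^{-3}p(z^2),& \Phi_2&=r^{-3}\big(B(r)+B(-r)\big),\\
\Phi_3&=z^3q(z^2),& \Phi_4&=z^3\frac{\dd}{\dd z}\sum_{j=-1}^{a-1}b_jz^{j+1/2}\cP_{j-1/2}(z),
\end{aligned}
\]
and $B(r)=(1-r)^{-d-1/2}A(r)$. Here the $b_j$ are real, and $p,q,A$ are real polynomials of degrees at most $a$, $d-1$, $d+2$ respectively ($q=0$ if $d=0$). Moreover, $B'(0)=0$.
\end{lemma}

\begin{proof}
We use \eqref{der}, \eqref{J}, $r^2=1-z^{-2}$ and $\frac{\dd}{\dd h}=\frac1{2r}\frac{\dd}{\dd r}=\frac{z^3}2\frac{\dd}{\dd z}$.

For an integer $\mu\le a-1$, the function $rF_{0,\mu}'$ is a polynomial in $z^2$ of degree at most $a-1$. Since
\[
\frac{\dd}{\dd h}\big(r^{-1}z^{2k}\big)=r^{-3}z^{2k}\Big(k(z^2-1)-\frac12\Big),\qquad F_{2,1}''=r^{-3}(z^2-1),
\]
these functions and $F_{2,1}$ contribute $\Phi_1$.

The $F_{0,\mu}$ with $\mu\notin\mathbb Z$ contribute $2(f(r)+f(-r))/r$ to $M'$, where $f$ is a combination of the powers $(1-r)^{-\mu}$, $\mu=-\frac32,-\frac12,\dots,d-\frac12$. This gives $\Phi_2$ with $B=rf'-f$, which has the stated form and satisfies $B'=rf''$.

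For an integer $\mu$ with $1\le\mu\le d$, $J_\mu$ is an odd polynomial in $z$ of degree $2\mu-1$, and $J_0$ is constant. This gives $\Phi_3$. The $J_\mu$ with $\mu=j+\frac12$, $-1\le j\le a-1$, give $\Phi_4$.
\end{proof}

The interval $-1<h<0$ corresponds to $z>1$. We continue $M''$ to $D=\C\setminus(-\infty,1]$ by writing
\begin{equation}\label{cont}
z=\cosh w\quad(\re w>0,\ |\im w|<\pi),\qquad r=\tanh w,\qquad (1\pm r)^{1/2}=e^{\pm w/2}z^{-1/2}.
\end{equation}
Powers of $z$ and $z+1$ take their principal values. The function
\[
G(z)=(z-1)(z+1)^{3/2}z^{-3/2}(\Phi_1+\Phi_2+\Phi_3+\Phi_4)
\]
is holomorphic in $D$, and on $(1,\infty)$ it is real and has the same zeros as $M''$.

To describe its boundary values we introduce, for $h\in\C\setminus[0,\infty)$ and $r^2=1+h$,
\[
\begin{aligned}
G_1(h)&=p(-1/h)+B(r)+B(-r),\\
G_2(h)&=r^{-3}\big(B(-r)-B(r)\big)-(-h)^{-3/2}q(-1/h).
\end{aligned}
\]
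In these two formulas all powers take their principal values. Both expressions are even in $r$, and $B(-r)-B(r)=O(r^3)$ because $B'(0)=0$. So $G_1$ and $G_2$ are holomorphic in $\C\setminus[0,\infty)$ and real for $h<0$. We also put
\[
G_3(x)=\im\Phi_4(-x+i0),\qquad x>1 .
\]

\begin{lemma}\label{bdry}
The function $G$ satisfies (i)--(iii) of Lemma \ref{cut} with $J=(-\infty,1]$ and $\gamma=n+\frac32$. Up to a continuous factor without zeros, $\im G(x+i0)$ equals
\[
G_1(-x^{-2})\ \text{ on }(0,1),\qquad G_2(-x^{-2})\ \text{ on }(-1,0),\qquad G_3(-x)\ \text{ on }(-\infty,-1).
\]
If $\deg A=d+2$, then $\im G(x+i0)$ does not change sign at $x=0$.
\end{lemma}

\begin{proof}
Condition (i) holds away from $0$ and $\pm1$. By \eqref{cont},
\begin{equation}\label{phi2}
z^{-3/2}\Phi_2=(\sinh w)^{-3}\sum_\pm e^{\pm(d+1/2)w}\,z^{d+2}A(\pm\tanh w),
\end{equation}
and $z^{d+2}A(\pm\tanh w)$ is a polynomial in $\cosh w$ and $\sinh w$.

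Near $z=\pm1$ we have $\Phi_1,\Phi_2=O(|z\mp1|^{-3/2})$. The function $\Phi_4$ is regular at $1$ and is $O(|z+1|^{-1})$ near $-1$. So (ii) holds at $\pm1$. At infinity,
\[
\Phi_1=O(|z|^{2a}),\qquad \Phi_2,\Phi_3=O(|z|^{2d+1}),\qquad \Phi_4=O(|z|^{2a}\ln|z|).
\]
Since $\max(2a,2d+1)=n$, condition (iii) holds.

Near $z=0$ we have $\Phi_1,\Phi_3=O(|z|^3)$, and $z^{-3/2}\Phi_4$ is holomorphic and real on the real axis. The right side of \eqref{phi2} is holomorphic at $w=i\pi/2$, with value $\pm i\sqrt2A_{d+2}$, where $A_{d+2}$ is the coefficient of $r^{d+2}$ in $A$. So $G$ extends continuously to $0$ from above, and $\im G(0)=\pm\sqrt2A_{d+2}$. This proves (ii) at $0$ and the last statement.

It remains to find the boundary values. The multiplier $(z-1)(z+1)^{3/2}z^{-3/2}$ is real on $(0,1)$ and on $(-\infty,-1)$, and it is purely imaginary on $(-1,0)$.

\emph{On $(0,1)$} we have $w=i\beta$ with $0<\beta<\pi/2$. Then $r$ is purely imaginary, and both square roots in \eqref{cont} are the principal ones. So $\Phi_1+\Phi_2=r^{-3}G_1(h)$ is purely imaginary, while $\Phi_3$ and $\Phi_4$ are real.

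\emph{On $(-1,0)$} we have $w=i\beta$ with $\pi/2<\beta<\pi$, and $z^{-1/2}=-i|z|^{-1/2}$. Again $r$ is purely imaginary. The root $(1+r)^{1/2}$ has argument $(\beta-\pi)/2$, so it is the principal one. The root $(1-r)^{1/2}$ has argument $-(\beta+\pi)/2$, so it is the negative of the principal one. Since $z^3=-(-h)^{-3/2}$, it follows that $\Phi_2+\Phi_3=G_2(h)$, which is real. Both $\Phi_1$ and $\Phi_4$ are purely imaginary, the latter because $\cP_\nu$ is real on $(-1,0)$.

\emph{On $(-\infty,-1)$} we have $\im w=\pi$. Then $r$ and both square roots in \eqref{cont} are real. So $\Phi_1,\Phi_2,\Phi_3$ are real, and only $\Phi_4$ has an imaginary part.
\end{proof}

Let $\alpha_+$ and $\alpha_-$ be the numbers of roots of $A$ in $(1,\infty)$ and in $(-\infty,-1)$. If $A=0$, put $\alpha_\pm=0$.

\begin{lemma}\label{counts}
Unless the function in question vanishes identically,
\begin{itemize}
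\item[(a)] $G_1$ has at most $a+1+\alpha_+$ zeros in $h<0$;
\item[(b)] $G_2$ has at most $d+\alpha_-$ zeros in $h<0$;
\item[(c)] $G_3$ has at most $a$ zeros in $x>1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b) we apply Lemma \ref{cut} in the $h$-plane with $J=[0,\infty)$. On the upper side of this cut we may take $r>1$. There $B(r)$ is purely imaginary and $B(-r)$ is real. Also $B(\pm r)=O(|h|^{3/4})$ at infinity and $B(\pm r)=O(|h|^{-d-1/2})$ at $h=0$.

(a) The function $h^aG_1$ is $O(|h|^{-1/2})$ at $0$, since $a\ge d$, and it is $O(|h|^{a+3/4})$ at infinity. Its imaginary part on the cut is $\pm h^a(r-1)^{-d-1/2}A(r)$, which changes sign at most $\alpha_+$ times. The number of zeros is therefore an integer not exceeding $\alpha_++a+\frac74$.

(b) The function $(-h)^{d+1/2}G_2$ is bounded at $0$ and is $O(|h|^{d-1/4})$ at infinity. Its imaginary part on the cut is
\[
\pm h^{d+1/2}r^{-3}(1+r)^{-d-1/2}A(-r),
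\]
which changes sign at most $\alpha_-$ times. The number of zeros is an integer not exceeding $\alpha_-+d+\frac34$.

(c) By \eqref{jump} and \eqref{Qser} in Appendix A.2,
\[
\im\big(z^{j+1/2}\cP_{j-1/2}(z)\big)\Big|_{z=-x+i0}
=\frac{2^{1/2-j}}{\sqrt\pi}\sum_{k\ge0}\frac{\Gamma(2k+j+\frac12)}{k!\,\Gamma(k+j+1)}\,(2x)^{-2k}.
\]
Applying $z^3\frac{\dd}{\dd z}=x^3\frac{\dd}{\dd x}$ and summing over $j$, we get
\[
G_3(x)=\sum_{k\ge1}\frac{\Gamma(2k-\frac12)}{4^k(k-1)!\,(k+a-1)!}\,\rho(k)\,x^{2-2k}.
\]
Here $\rho(k)$ is a real linear combination of the products
\[
\frac{\Gamma(2k+j+\frac12)}{\Gamma(2k-\frac12)}\cdot\frac{(k+a-1)!}{(k+j)!},\qquad -1\le j\le a-1 .
\]
Each product is a polynomial in $k$ of degree $(j+1)+(a-1-j)=a$. The coefficients of the series thus change sign at most $a$ times, and Lemma \ref{Des} applies in the variable $x^{-2}$.
\end{proof}

\begin{proposition}\label{upper}
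$H_4(n)\le3n+5$ for $n\ge2$.
\end{proposition}

\begin{proof}
If $M''\equiv0$, then $M$ is a multiple of $1+h$ and has no zeros. Assume $M''\not\equiv0$. Put $\delta=0$ if $\deg A=d+2$, and $\delta=1$ otherwise. In both cases
\[
\alpha_++\alpha_-+\delta\le d+2 .
\]
Let $k$ be the number of sign changes of $\im G(x+i0)$ on $(-\infty,1]$. By Lemma \ref{bdry}, they come from the zeros of $G_1,G_2,G_3$, with at most one more at $x=-1$ and at most $\delta$ more at $x=0$. By Lemma \ref{counts},
\[
k\le(a+1+\alpha_+)+(d+\alpha_-)+a+1+\delta\le2a+2d+4=2n+2 .
\]
Lemma \ref{cut} bounds the number of zeros of $G$ in $(1,\infty)$ by $k+n+\frac52$. So $M''$ has at most $3n+4$ zeros in $(-1,0)$. Since $M(-1)=0$, Rolle's theorem shows that $M$ has at most $3n+5$.
\end{proof}

Propositions \ref{dim} and \ref{upper} prove Theorem \ref{thA}(a).

\subsection{The cases $n=2$ and $n=3$}

Put $\ell=\ln(64/s^2)$ and define the following functions. The last column is the leading term as $s\to0^+$, computed in Appendix A.3.
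\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
e_1& 1/s& 1/s\\
e_2& \Lambda& \ell\\
e_3& 1& 1\\
e_4& (1-s)^{-1/2}-1& \frac12s\\
e_5& \sqrt2J_{-1/2}-4& \frac14s^2\ell\\
e_6& 1/r-1& \frac12s^2\\
e_7& (2-s)(1-s)^{-1/2}-\frac1{2r}-\frac32& \frac14s^3\\
e_8& \sqrt2(4J_{1/2}-3J_{-1/2})-4\Lambda-\frac7{2r}+\frac{31}2-16\ln2& \frac{15}{256}s^4\ell\\
e_9& \big(\frac{32}s-34+5s\big)(1-s)^{-1/2}-\frac{32}s+\frac1{2r}+\frac{35}2& \frac{21}{64}s^4
\end{array}
\]
Let $f_j(h)=\int_{-1}^he_j\,\dd h$. Since $\sqrt{1+r}+\sqrt{1-r}=\sqrt{2(1+s)}$, formula \eqref{der} gives
\[
\big(F_{0,-3/2}',\,F_{0,-1/2}',\,F_{0,1/2}'\big)=\frac{(2-s,\ 1,\ 1/s)}{\sqrt{2(1-s)}} .
\]
Also $F_{0,0}'=1/r$, $J_0=\pi$ and $J_1=\pi/s$. Hence $f_2,\dots,f_8\in V_2$ and $f_1,\dots,f_9\in V_3$. By Appendix A.3,
\begin{equation}\label{val}
f_7(0)=\frac7{10},\qquad f_8(0)=-\kappa,\qquad f_9(0)=\frac52,\qquad
\kappa=16\ln2-\frac{271}{30}\in(2.05,\,2.06).
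\end{equation}
Because $(1-s)^{-1/2}=\sqrt{1+s}/r$, as $r\to0$ we have
\begin{equation}\label{cen}
f_7\sim(2\sqrt2-1)r,\qquad f_8\sim-7r,\qquad f_9\sim(6\sqrt2+1)r .
\end{equation}

Consider
\[
M_2=f_8+\tfrac{10}7\kappa f_7\in V_2,\qquad M_3=f_8+\tfrac25\kappa f_9\in V_3 .
\]
Both vanish at $h=0$, and their derivatives are positive near $h=0$. So both are negative near $h=0$, where they have the orders $s^5$ and $s^6\ell$ respectively. At the center, \eqref{cen} gives $M_2\sim c_2r$ and $M_3\sim c_3r$ with
\begin{equation}\label{signs}
c_2=-7+\tfrac{10}7\kappa(2\sqrt2-1)<-1.6,\qquad c_3=-7+\tfrac25\kappa(6\sqrt2+1)>0.7 .
\end{equation}

\begin{proposition}
Some $M\in V_3$ has at least nine simple zeros.
\end{proposition}

\begin{proof}
By \eqref{signs}, there are points $h_*<h_0$ with $M_3(h_*)>0>M_3(h_0)$. For $1\le j\le7$, let $\tilde f_j=f_j-\frac25f_j(0)f_9$. This function vanishes at $h=0$, and its derivative has the same leading term as $e_j$. So, as $h\to0^-$, the functions $M_3,\tilde f_7,\tilde f_6,\dots,\tilde f_1,f_9$ have the orders
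\[
s^6\ell,\quad s^5,\quad s^4,\quad s^4\ell,\quad s^3,\quad s^2,\quad s^2\ell,\quad s,\quad 1 .
\]
Lemma \ref{unf} gives $M\in V_3$ with alternating signs at ten points $h_*<h_0<\dots<h_8$. Subtract $\epsilon r$, where $\epsilon$ is a small regular value of $M/r$. The signs persist, and all zeros become simple.
\end{proof}

For $n=2$ we use $r\in(0,1)$ as the variable. Let
\[
V_2^0=\{f\in V_2: f=O(r^2)\},\qquad Tf=(1-r^2)^2\frac{\dd}{\dd r}\frac f{1-r^2},
\]
so that $V_2=\R r\oplus V_2^0$. The map $T$ is injective on $V_2$. The spaces $T(V_2^0)$ and $T(V_2)$ are spanned by the functions denoted $g_1,\dots,g_6$ and $g_1,\dots,g_7$ in \cite{CLZ,CYZ}.

\begin{lemma}[{\cite[Section 4]{CLZ}, \cite[Section 6]{CYZ}}]\label{known}
Every nonzero element of $T(V_2^0)$ has at most five zeros in $(0,1)$. The Wronskian of a basis of $T(V_2)$ has exactly one zero in $(0,1)$.
\end{lemma}

\begin{proposition}
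$H_4(2)=6$.
\end{proposition}

\begin{proof}
By Proposition \ref{dim}, only the upper bound is needed. Let $\phi_0=1-r^2$, and let $\phi_1,\dots,\phi_6$ be a basis of $V_2^0$ with distinct orders of vanishing $m_i\ge2$ at $r=0$. By Lemma \ref{known} and Rolle's theorem, nonzero elements of $V_2^0$ have at most five zeros in $(0,1)$, and those of $V_2^0\oplus\R\phi_0$ have at most six. With $W$ denoting the Wronskian, it follows that
\[
\mathcal Lf=\frac{W(\phi_1,\dots,\phi_6,f)}{W(\phi_1,\dots,\phi_6)}
\]
satisfies the hypothesis of Lemma \ref{Pol}, and that $\mathcal L\phi_0$ has no zeros. By that lemma, it suffices to show that $\mathcal Lr$ has no zeros.

Let $Y=\mathcal Lr/\mathcal L\phi_0$. If $f\sim r^m$ with $m\in\{0,1\}$, then $\mathcal Lf\sim\prod_{i=1}^6(m-m_i)\,r^{m-6}$ as $r\to0$, and the product is positive. So $\mathcal L\phi_0>0$ on $(0,1)$, and $Y$ tends to $0$ through positive values as $r\to0$. The standard Wronskian identities give
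\[
\frac{\dd Y}{\dd r}=\frac{W(\phi_1,\dots,\phi_6)\,W(T\phi_1,\dots,T\phi_6,Tr)}{\phi_0^{6}\,W(\phi_1,\dots,\phi_6,\phi_0)^2}.
\]
By Lemma \ref{known}, $Y$ has exactly one critical point. Suppose that $Y(r_1)=0$ for some $r_1\in(0,1)$. Then the critical point is a positive maximum in $(0,r_1)$, and hence $\mathcal Lr<0$ on $(r_1,1)$.

For $2\le j\le6$, let $\hat f_j=f_j-\frac{10}7f_j(0)f_7$. As $h\to0^-$, the functions $M_2,\hat f_6,\dots,\hat f_2,f_7$ have the orders
\[
s^5,\quad s^4,\quad s^4\ell,\quad s^3,\quad s^2,\quad s^2\ell,\quad 1 .
\]
Lemma \ref{unf} gives $M\in V_2$, close to $M_2$, with alternating signs at seven points of $(r_1,1)$. It is negative at the first point and therefore also at the last. By \eqref{signs}, $M=cr+\phi$ with $c<0$ and $\phi\in V_2^0$. So $\mathcal LM=c\,\mathcal Lr>0$ on $(r_1,1)$. By Lemma \ref{Pol}, $M$ is positive to the right of its six zeros there, which is a contradiction.
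\end{proof}

This completes the proof of Theorem \ref{thA}.

\section{Zeros of $M(h)$ in the smooth case}\label{sm}

In this section we prove Theorem \ref{thB}. By Propositions \ref{space} and \ref{dim}, the Melnikov functions are
\[
M=\sum_\mu b_\mu F_{1,\mu},\qquad \mu=-\tfrac12,\ 0,\ \tfrac12,\ \dots,\ \tfrac{n-1}2,
\]
with $n+1$ independent coefficients. Each $F_{1,\mu}$ is positive on $(-1,0)$. This settles $n=0$, and by Lemma \ref{CGP} some $M$ has at least $n$ simple zeros.

Let $n\ge1$. By \eqref{ser},
\begin{equation}\label{Ms}
M=\frac\pi2\sum_{k\ge0}\frac{c_k\,r^{2k+2}}{4^k\,k!\,(k+1)!},\qquad c_k=\sum_\mu b_\mu(\mu)_{2k}.
\end{equation}
For $k\ge1$ the term $\mu=0$ vanishes, and Euler's integral for $\Gamma$ gives $c_k=c(k)$, where
\[
c(\eta)=\int_0^\infty\sigma^{2\eta-1}e^{-\sigma}g(\sigma)\,\dd\sigma\quad(\eta\ge1),\qquad
g(\sigma)=\sum_{\mu\ne0}\frac{b_\mu}{\Gamma(\mu)}\,\sigma^\mu .
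\]
If $g\equiv0$, then $M$ is a multiple of $r^2$ and has no zeros. Otherwise, by Lemma \ref{Des}, $g$ changes sign at $m\le n-1$ points of $(0,\infty)$.

We claim that $c$ has at most $m$ distinct zeros in $[1,\infty)$. Suppose that it vanishes at distinct points $\eta_0,\dots,\eta_m$. Choose a nontrivial combination $\psi$ of the powers $\sigma^{2\eta_i-1}$ that vanishes at the $m$ sign changes of $g$. By Lemma \ref{Des}, these are its only positive zeros, and they are simple. So $\psi g$ does not change sign, yet $\int_0^\infty\psi g\,e^{-\sigma}\dd\sigma=0$. This contradiction proves the claim.

Since $c$ is continuous, the sequence $c_1,c_2,\dots$ changes sign at most $n-1$ times. So $c_0,c_1,\dots$ changes sign at most $n$ times. Applying Lemma \ref{Des} to \eqref{Ms} in the variable $r^2=1+h$, we conclude that $M$ has at most $n$ zeros in $(-1,0)$. \qed

\section*{Appendix}

\noindent{\bf A.1\ Proof of Lemma \ref{cut}.}
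Suppose that $G$ has $N>k+\gamma+1$ zeros in $\R\setminus J$. Let $\omega$ be the monic polynomial of degree $N$ with these roots; it has constant sign on $J$. Choose a real polynomial $\chi$ of degree $k$ such that $\chi(x)\im G(x+i0)\ge0$ on $J$.

The function $\chi G/\omega$ is holomorphic in $\C\setminus J$ and is $O(|z|^{k+\gamma-N})$ at infinity, with $k+\gamma-N<-1$. Integrate it along the two sides of $J$, along small circles around the exceptional points, and along a large circle. The contributions of the circles tend to zero. Since $G(\bar z)=\overline{G(z)}$, Cauchy's theorem gives
\[
\int_J\frac{\chi(x)\im G(x+i0)}{\omega(x)}\,\dd x=0 .
\]
The integrand has constant sign, so $\im G(x+i0)\equiv0$. By reflection and (ii), $G$ is entire. By (iii), it is a polynomial of degree at most $\gamma<N$. Hence $G\equiv0$, a contradiction. \qed

\medskip
\noindent{\bf A.2\ Legendre functions.}
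The following facts can be found in \cite[Chapter III]{Er}. The function
\[
\cP_\nu(z)={}_2F_1\Big(-\nu,\nu+1;1;\frac{1-z}2\Big)=\cP_{-\nu-1}(z)
\]
is holomorphic in $\C\setminus(-\infty,-1]$ and, for real $\nu$, is real on $(-1,\infty)$. For $z>1$, Laplace's integral
\[
\cP_\nu(z)=\frac1\pi\int_0^\pi\big(z+\sqrt{z^2-1}\cos\theta\big)^{-\nu-1}\dd\theta
\]
gives \eqref{J}. Near $z=-1$ we have $\cP_\nu=O(|\ln|z+1||)$ and $\cP_\nu'=O(|z+1|^{-1})$. For $\nu\ge-\frac12$, both $\cP_\nu$ and $z\cP_\nu'$ are $O(|z|^\nu\ln|z|)$ at infinity, uniformly in the cut plane.

For $x>1$, with $\cQ_\nu$ the Legendre function of the second kind,
\[
\cP_\nu(-x+i0)=e^{i\pi\nu}\cP_\nu(x)-\frac2\pi\sin(\pi\nu)\,\cQ_\nu(x).
\]
For an integer $j\ge-1$ this gives
\begin{equation}\label{jump}
z^{j+1/2}\cP_{j-1/2}(z)\Big|_{z=-x+i0}=x^{j+1/2}\Big(\cP_{j-1/2}(x)+\frac{2i}\pi\cQ_{j-1/2}(x)\Big).
\end{equation}
Finally, with the convention $1/\Gamma(0)=0$,
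\begin{equation}\label{Qser}
\cQ_\nu(x)=\sqrt\pi\sum_{k\ge0}\frac{\Gamma(2k+\nu+1)}{k!\,\Gamma(k+\nu+\frac32)}\,(2x)^{-\nu-1-2k}.
\end{equation}

\medskip
\noindent{\bf A.3\ Expansions and values at $h=0$.}
We have $J_{1/2}=\pi\,{}_2F_1(\frac14,\frac34;1;1-s^2)$. The logarithmic expansion of this hypergeometric function \cite[Chapter II]{Er} gives the first formula below. The second follows from it, from $2r\,\dd J_{-1/2}/\dd r=J_{-1/2}-J_{1/2}$, and from $J_{-1/2}|_{r=1}=2\sqrt2$. The others are elementary.
\[
\begin{aligned}
\sqrt2J_{1/2}&=\ell+\big(\tfrac3{16}\ell-\tfrac58\big)s^2+\tfrac{105}{1024}s^4\ell+O(s^4),\\
\sqrt2J_{-1/2}&=4+\big(\tfrac14\ell-\tfrac34\big)s^2+\tfrac{15}{128}s^4\ell+O(s^4),\\
\Lambda&=\ell-4\ln2-\tfrac12s^2+O(s^4),\\
1/r&=1+\tfrac12s^2+\tfrac38s^4+O(s^6),\\
(1-s)^{-1/2}&=1+\tfrac12s+\tfrac38s^2+\tfrac5{16}s^3+\tfrac{35}{128}s^4+\tfrac{63}{256}s^5+O(s^6).
\end{aligned}
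\]
Substitution gives the leading terms of $e_1,\dots,e_9$.

With $\dd h=-2s\,\dd s$, the integrals of $s^j(1-s)^{-1/2}$ over $-1<h<0$ are $4$, $\frac83$, $\frac{32}{15}$ for $j=-1,0,1$. The integrals of $1/s$ and $1/r$ both equal $2$. By \eqref{der}, the integrals of $\Lambda$, $\sqrt2J_{1/2}$ and $\sqrt2J_{-1/2}$ are
\[
F_{2,1}(0)=2,\qquad 2\sqrt2F_{1,1/2}(0)=\tfrac{16}3,\qquad 2\sqrt2F_{1,-1/2}(0)=\tfrac{64}{15}.
\]
Therefore
\[
\begin{aligned}
f_7(0)&=\tfrac{16}3-\tfrac{32}{15}-1-\tfrac32=\tfrac7{10},\\
f_8(0)&=\tfrac{64}3-\tfrac{64}5-8-7+\tfrac{31}2-16\ln2=\tfrac{271}{30}-16\ln2,\\
f_9(0)&=128-\tfrac{272}3+\tfrac{32}3-64+1+\tfrac{35}2=\tfrac52,
\end{aligned}
\]
which is \eqref{val}.

\end{document}
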